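\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\St}{\mathcal S}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Ac}{\mathcal A}
\newcommand{\dBL}{\mathbf d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
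\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title{Nonuniqueness with energy equality\\ for the Vlasov--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unforced Vlasov--Navier--Stokes system on $\TT^3\times\RR^3$. For all smooth data with a nonzero, compactly supported
particle distribution we construct, locally in time, infinitely many weak solutions that satisfy the energy equality. Their velocity is
H\"older continuous and lies in $C_tH^1$. Their distribution function is nonnegative, has bounded velocity support and lies in $C_tL^p$
for some $p>1$. Thus weak--strong uniqueness fails among solutions of finite mass, energy and entropy, even when the velocity satisfies
every Ladyzhenskaya--Prodi--Serrin condition. The nonuniqueness is carried by the particles, which answers a question of X.~Li. The
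mechanism is screening: the particles gather on small ellipsoidal shells, which entrain the fluid and so feel less drag. Iterating it,
we prove that every smooth solution of the system with a reduced friction coefficient is a weak limit of solutions of the original
system with the same data. We also obtain global solutions, from arbitrarily small data, whose velocity distribution stays close to the
initial one forever.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The Vlasov--Navier--Stokes system}

A thin spray in a viscous incompressible fluid is modeled by the Vlasov--Navier--Stokes system (VNS), which we pose on $\TT^3\times\RR^3$:
\begin{equation}\label{eq:VNS}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\D_v\big[(u-v)f\big]=0,\\
&\partial_tu-\Delta u+\D(u\otimes u)+\nabla P=\int_{\RR^3}(v-u)f\dd v,\qquad\D u=0,
\end{aligned}\right.
\qquad(u,f)(0)=(u_{\rm in},f_0).
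\end{equation}
Here $u$ is the velocity of the fluid and $f\ge0$ is the density of the particles in phase space. A particle moves according to
$\ddot X=u(t,X)-\dot X$, and pushes the fluid with the opposite force. Energy is lost through viscosity and through drag: with
$\mathcal E=\frac12\|u\|_{L^2}^2+\frac12\iint|v|^2f\dd x\dd v$, a smooth solution satisfies
\begin{equation}\label{eq:energy}
\mathcal E(t)+\int_0^t\Big(\|\nabla u\|_{L^2}^2+\iint|v-u|^2f\dd x\dd v\Big)\dd t'=\mathcal E(0).
\end{equation}

The corresponding inequality is the basis of the global existence theory \cite{ABMB97,BDGM09}. For solutions with bounded $f$, it also
leads to uniqueness and relaxation. Han-Kwan, Miot, Moussa and Moyano proved uniqueness in two dimensions \cite{HMMM20} and weak--strong
uniqueness in three \cite{HMMM25}. Han-Kwan, Moussa and Moyano \cite{HMM20} showed that, for small data on $\TT^3$, the particles all
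approach one common velocity exponentially fast. For large data, see the conditional result of \cite{CK15} and the two-dimensional result of
\cite{DS25}.

We show that neither weak--strong uniqueness nor relaxation is a consequence of the energy balance. Both fail for solutions that satisfy
\eqref{eq:energy} exactly and have a bounded velocity, if $f$ is only required to lie in $L^p$ with $p$ close to one.

\subsection{Convex integration and the energy class}

Convex integration, brought to fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{DLS09}, gives nonunique weak solutions of the
Navier--Stokes equations \cite{BV19,CL22}. These constructions do not reach $L^2_tH^1$. In the Leray class, nonuniqueness was obtained in
\cite{ABC22} by an instability argument, with a singular external force.

Li \cite{Li26a} recently proved the first nonuniqueness theorem for \eqref{eq:VNS}. There the scheme of Cheskidov and Luo \cite{CL22} is
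applied to the fluid, and $f$ is the bounded solution transported by the resulting velocity. That velocity lies in $L^r_tL^\infty$, $r<2$,
and the construction gives no energy inequality. Li also proved the following uniqueness theorem.
\begin{enumerate}[label=(U)]
\item\label{it:U} \cite[Theorem~1.2]{Li26a} \emph{Let $T\le1$, let $u_{\rm in}$ be smooth, and let $f_0\ge0$ be bounded with bounded velocity support. There
is at most one weak solution on $[0,T]$ such that $u\in L^2_tL^\infty$ and $f\ge0$ is bounded with bounded velocity support.}
\end{enumerate}
The first open problem in \cite[Section~1.5]{Li26a} is whether the particles can carry the nonuniqueness instead, with a distribution function
that is not renormalized and a velocity that is more regular in space and continuous in time. Obstructions to the known building blocks are
described in \cite[Section~1.4]{Li26a}. In particular, the spatial flux of the particles is $vf$ and cannot be perturbed independently of $f$.

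Nonuniqueness caused by a concentrated density is known for the linear continuity equation, since the work of Modena and Sz\'ekelyhidi
\cite{MSz18,MSz19}; see \cite{BCDL21,Kum24} for positive solutions and for trajectories. Li \cite{Li26b} obtained it for the inhomogeneous
Navier--Stokes equations, with density in $C_tL^p$ and velocity in $C_tH^s$, $s<\frac32$, but without an energy inequality. For the
Vlasov--Poisson system, Huang, Wu and Xiong \cite{HWX26} constructed two energy-conserving solutions from a particular bounded datum with
unbounded velocity support.

\subsection{Main results}

Throughout the paper the data satisfy
\begin{equation}\label{eq:data}
u_{\rm in}\in C^\infty(\TT^3;\RR^3),\quad\D u_{\rm in}=0,\qquad 0\le f_0\in C^\infty_c(\TT^3\times\RR^3),\quad f_0\not\equiv0 .
\end{equation}
Weak solutions are understood in the sense of Definition~\ref{def:weak}.

\begin{theo}[Nonuniqueness with energy equality]\label{thm:A}
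There are absolute constants $p>1$ and $\gamma>0$ with the following property. For all data \eqref{eq:data} and all sufficiently small $T>0$,
there are infinitely many weak solutions $(u,f)$ of \eqref{eq:VNS} on $[0,T]$ such that
\begin{enumerate}[label=(\roman*)]
\item $u\in C^\gamma([0,T]\times\TT^3)\cap C([0,T];H^{1+\gamma})$;
\item $0\le f\in C([0,T];L^p(\TT^3\times\RR^3))$, and $f$ has bounded velocity support;
\item the mass and the total momentum are conserved, and \eqref{eq:energy} holds for every $t\in[0,T]$.
\end{enumerate}
For none of them is $f$ a renormalized solution of the kinetic equation.
\end{theo}

This answers the question of \cite{Li26a}, and does so within the energy class. By (i), the fluid is a strong solution in the sense of Leray,
and it is uniquely determined by $f$. By (ii), the entropy $\iint f|\log f|$ is bounded in time.

Theorem~\ref{thm:A} follows from an $h$-principle. Given a friction coefficient $\theta(t,x,v)$, consider
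\begin{equation}\label{eq:VNStheta}
\left\{
\begin{aligned}
&\partial_t\bar f+v\cdot\nabla_x\bar f+\D_v\big[\theta(\bar u-v)\bar f\big]=0,\\
&\partial_t\bar u-\Delta\bar u+\D(\bar u\otimes\bar u)+\nabla\bar P=\int_{\RR^3}\theta(v-\bar u)\bar f\dd v,\qquad\D\bar u=0 .
\end{aligned}\right.
\end{equation}
Let $\dBL(f,g)=\sup\{\int\phi\,(f-g):\|\phi\|_{W^{1,\infty}}\le1\}$ denote the bounded Lipschitz distance.

\begin{theo}[Arbitrary reduction of the drag]\label{thm:B}
Let $T>0$, let $\theta$ be smooth with values in $(0,1)$, and let $(\bar u,\bar f)$ be a smooth solution of \eqref{eq:VNStheta} on $[0,T]$ with data
\eqref{eq:data}. For every $\varepsilon>0$ there is a weak solution $(u,f)$ of \eqref{eq:VNS} on $[0,T]$ with the same data which satisfies
(i)--(iii) of Theorem~\ref{thm:A} and
\[
\|u(t)-\bar u(t)\|_{L^2}+\dBL\big(f(t),\bar f(t)\big)\le\varepsilon\qquad(0\le t\le T).
\]
\end{theo}

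In particular, the solutions with given smooth data that satisfy (i)--(iii) do not form a weakly closed set. The drag can also be almost
entirely suppressed for all time.

\begin{theo}[Failure of relaxation]\label{thm:C}
Assume \eqref{eq:data}, and assume that the unforced Navier--Stokes equations with datum $u_{\rm in}$ have a global smooth solution $U$, as is the case
if $u_{\rm in}$ is small. For every $\varepsilon>0$ there is a global weak solution $(u,f)$ of \eqref{eq:VNS} which satisfies (i)--(iii) of
Theorem~\ref{thm:A} for every $T<\infty$, and
\[
\|u(t)-U(t)\|_{L^2}+\dBL\Big(\int_{\TT^3}f(t)\dd x,\int_{\TT^3}f_0\dd x\Big)\le\varepsilon\qquad(0\le t<\infty).
\]
\end{theo}

For instance, let $u_{\rm in}=0$ and let $f_0$ be a small multiple of a fixed profile. The classical solution becomes monokinetic exponentially fast
\cite{HMM20}. The same data also generate a solution in which the particles cross the viscous fluid forever and keep almost all of their
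kinetic energy.

\begin{remark}[The integrability of $f$]\label{rem:p}
The solutions of Theorem~\ref{thm:A} have unbounded $f$, as \ref{it:U} requires. They are therefore outside the classes of
\cite{BDGM09,HMM20,HMMM25}, in which $f\in L^\infty$ is assumed. The theorem is false for $p\ge2$: in that case the DiPerna--Lions commutator
lemma \cite{DPL89} applies to $f$ and $u\in L^2_tH^1$, so $f$ is renormalized, hence bounded. Our proof gives $p-1=\gamma=10^{-19}$. We have not
tried to optimize these values.
\end{remark}

\subsection{Main ideas}\label{sec:ideas}

\paragraph{Screening.} Call $s=u-v$ the \emph{slip} of a particle. Put a small mass $m$ of particles, all with velocity $v$ and acceleration $a$, on
a sphere of radius $r$. They exert the force $-ma$ on the fluid. By Stokes' law this changes the fluid velocity on the sphere by the constant
$-ma/(6\pi r)$. The equation of motion becomes
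\[
a=s-\frac{m}{6\pi r}\,a,\qquad\text{that is,}\qquad a=\theta s,\quad\theta=\Big(1+\frac m{6\pi r}\Big)^{-1}.
\]
Every $\theta\in(0,1)$ is reached with $r\sim m$. The drag dissipates $m\theta^2|s|^2$, and the Stokes flow around the sphere dissipates
$m\theta(1-\theta)|s|^2$. The sum is the drag dissipation of \eqref{eq:VNStheta}. This is why the construction stays in the energy class. The
scaling $r\sim m$ is the one under which the Brinkman force arises from rigid obstacles \cite{All90,DGR08,HMS19}. Here the obstacles are formed
by the spray itself.

\paragraph{Subsolutions and ellipsoids.} We work with measures on particle paths, and always solve the fluid equation exactly. The only defect is
the difference between the acceleration of a path and its slip. A sphere can remove a defect parallel to $s$. To form and dissolve the
clusters, however, the particles have to be steered in all directions. We therefore use ellipsoidal shells. By a classical result of Oberbeck
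\cite{Obe76}, the velocity that they induce is again constant on the shell. By varying the shape we can remove any defect in an \emph{open} cone
around $s$ (Lemma~\ref{lem:ellipsoid}). The steering at one step is then a small admissible defect, which is removed by the much smaller clusters of
the next step.

\paragraph{Short membership.} If every particle stayed in a cluster at every step, the limit would be a singular measure. Instead, a defect of
relative size $\delta$ is concentrated, along each path, on a fraction $\delta^{1/2}$ of the time, and the particle is clustered only then. This is a
Lagrangian form of the temporal intermittency of \cite{CL22}. The time windows have random phases, so at each instant only a mass of order
$\delta^{1/2}$ is clustered. All scales in one step are powers of a single parameter, and interpolation gives convergence in $L^p$ for some $p>1$.

\paragraph{Close encounters and small slip.} A particle that passes near a cluster other than its own receives an uncontrolled kick. The
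clusters are sampled independently, and two random paths in $\TT^3$ come within distance $r$ with probability $O(r^2)$, while the Stokes kernel
has size $1/r$. A first moment bound, of the kind used in mean-field limits \cite{HJ15}, shows that few particles are affected. We delete them,
together with those whose slip is at some time too small for steering. At the end of the step the deleted mass is put back at $t=0$ and moved along
true characteristics. Its density is bounded, so its effect on the fluid is controlled by its mass alone. No stability estimate for the particle
flow is needed. This matters, because such an estimate would have exponentially large constants.

\subsection{Further questions}

\begin{enumerate}
\item \emph{The critical exponent.} By Remark~\ref{rem:p}, the supremum of the exponents $p$ allowed in Theorem~\ref{thm:A} lies in $(1,2]$. We do not know
its value.
\item \emph{Two dimensions.} The leading, logarithmic part of the planar Stokes kernel is isotropic, so the shape of a small cluster gives no
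transversal control. Does Theorem~\ref{thm:A} hold on $\TT^2$?
\item \emph{Bounded solutions.} Can screening prevent relaxation for a large solution on $\TT^3$ whose distribution function is bounded on bounded
time intervals?
\end{enumerate}

\subsection{Structure of the paper}

In Section~\ref{sec:iteration} we define subsolutions, state the iteration step (Proposition~\ref{prop:step}), and deduce Theorems~\ref{thm:A}
and~\ref{thm:B}. Section~\ref{sec:lemmas} contains the auxiliary lemmas. The clusters are constructed in Section~\ref{sec:construction}. In
Section~\ref{sec:estimates} we estimate the velocity that they induce and prove Proposition~\ref{prop:step}. Theorem~\ref{thm:C} is proved in
Section~\ref{sec:global}.

\section{Weak solutions, subsolutions and the iteration}\label{sec:iteration}

\subsection{Notation}

We write $\TT^3=\RR^3/\ZZ^3$ and $z=(x,v)$. For $x\in\TT^3$, $|x|$ is the distance to the origin. The norm $\|\cdot\|_\infty$ is the supremum over all
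variables. Let $\QQ g=g-\nabla\Delta^{-1}\D g$ be the Leray projector, which preserves the mean, and set
\[
\St F(t)=\int_0^te^{(t-t')\Delta}\QQ F(t')\dd t',\qquad\Bs(u,w)=\St\D(u\otimes w).
\]
For a bounded force $F$, we write $u=\NS[F]$ if $u\in C([0,T]\times\TT^3)$ solves
\begin{equation}\label{eq:mild}
u=e^{t\Delta}u_{\rm in}-\Bs(u,u)+\St F .
\end{equation}
There is at most one such $u$, and it is a weak solution of the Navier--Stokes equations with force $F$.

\subsection{Weak solutions}

\begin{defin}[Weak solutions]\label{def:weak}
Let $u\in L^\infty((0,T)\times\TT^3)$ be weakly divergence-free, and let $0\le f\in L^\infty(0,T;L^1(\TT^3\times\RR^3))$ have bounded velocity support. Put
$F=\int(v-u)f\dd v$. We call $(u,f)$ a weak solution of \eqref{eq:VNS} on $[0,T]$ if
\begin{gather*}
\int f_0\,\phi(0)\dd z+\int_0^T\!\!\int f\big(\partial_t\phi+v\cdot\nabla_x\phi+(u-v)\cdot\nabla_v\phi\big)\dd z\dd t=0,\\
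\int u_{\rm in}\cdot\psi(0)\dd x+\int_0^T\!\!\int\big(u\cdot(\partial_t\psi+\Delta\psi)+u\otimes u:\nabla\psi+F\cdot\psi\big)\dd x\dd t=0
\end{gather*}
for all smooth $\phi$ and all smooth divergence-free $\psi$ that vanish near $t=T$.
\end{defin}

\subsection{Subsolutions}

An \emph{ensemble} on $[0,T]$ is a finite nonnegative Borel measure $\mu$ on $C^1([0,T];\TT^3)$, concentrated on paths $X\in W^{2,\infty}$ with $\dot X$ and
$\ddot X$ uniformly bounded. Its distribution function and its force on the fluid are
\[
f_\mu(t)=\int\delta_{(X(t),\dot X(t))}\dd\mu(X),\qquad F_\mu(t)=-\int\ddot X(t)\,\delta_{X(t)}\dd\mu(X).
\]
We identify absolutely continuous measures with their densities. If $f_\mu$ is bounded, so is $F_\mu$.

Let $c_0\in(0,\frac1{10}]$ be the absolute constant of Lemma~\ref{lem:ellipsoid}. For $s\in\RR^3$ and $K\ge2$, the admissible accelerations are
\[
\Ac_K(s)=\big\{\theta s+e:\ K^{-1}\le\theta\le1-K^{-1},\ |e|\le c_0\theta(1-\theta)|s|\big\}.
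\]
This set is compact, and it is convex because $\theta(1-\theta)$ is concave. Its points have norm at most $|s|$, and lie within distance $|s-s'|$ of
$\Ac_K(s')$ for every $s'$.

\begin{defin}[Subsolutions]\label{def:sub}
An ensemble $\mu$ is a \emph{subsolution of complexity $K$} on $[0,T]$ if
\begin{enumerate}[label=(S\arabic*)]
\item $f_\mu(0)=f_0$, and $f_\mu(t)\le K$ for all $t$;
\item $u_\mu:=\NS[F_\mu]$ exists on $[0,T]$;
\item $\ddot X(t)\in\Ac_K(s_X(t))$ for $\mu$-a.e.\ $X$ and a.e.\ $t$, where $s_X(t):=u_\mu(t,X(t))-\dot X(t)$.
\end{enumerate}
It is \emph{$\delta$-accurate on $[0,T']$} if, in addition,
\begin{enumerate}[label=(S\arabic*),start=4]
\item $|\ddot X(t)-s_X(t)|\le2\delta|s_X(t)|$ for $\mu$-a.e.\ $X$ and a.e.\ $t\le T'$;
\item there is $g(t,z)$ with $\|g\|_{W^{1,\infty}}\le K$ and $\|f_\mu(t)-g(t)\|_{L^1}\le\delta$ for all $t\le T'$.
\end{enumerate}
Its \emph{size} $\Lambda_\mu(t)$ is the smallest common bound on $[0,t]$ for $|u_\mu|$ and, $\mu$-a.e., for $|\dot X|$.
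\end{defin}

These properties persist when $K$ is increased and when the paths are restricted to a shorter interval. For $T'=0$ and
$K\ge\|f_0\|_{W^{1,\infty}}$, conditions (S4) and (S5) hold automatically.

\subsection{The iteration}

\begin{prop}[Iteration step]\label{prop:step}
Let $b=10^9$. Let $T>0$, $0\le T'\le T$ and $\Lambda\ge1$. There are $\delta_*>0$ and $\Lambda_*$, depending only on $T,T',\Lambda$ and the data, such that the
following holds for $\delta\le\delta_*$ and $K\ge1/\delta$. Let $\mu$ be a subsolution of complexity $K$ on $[0,T]$ which is $\delta$-accurate on $[0,T']$ and
satisfies $\Lambda_\mu(T)\le\Lambda$. Then there is a subsolution $\mu_+$ of complexity $\frac12K^b$ on $[0,T]$ which is $K^{-2}$-accurate on all of $[0,T]$ and
satisfies:
\begin{enumerate}[label=(\roman*)]
\item for $t\le T$,
\[
\|u_{\mu_+}(t)-u_\mu(t)\|_{L^8}+\dBL\big(f_{\mu_+}(t),f_\mu(t)\big)\le K^{-1},\qquad\Lambda_{\mu_+}(t)\le\Lambda_*;
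\]
\item for $t\le T'$,
\[
\|u_{\mu_+}(t)-u_\mu(t)\|_{L^\infty}+\|f_{\mu_+}(t)-f_\mu(t)\|_{L^1}\le\delta^{1/3},\qquad\Lambda_{\mu_+}(t)\le\Lambda_\mu(t)+\delta^{1/3}.
\]
\end{enumerate}
\end{prop}

The proof occupies Sections~\ref{sec:construction} and~\ref{sec:estimates}. We iterate with a large $K_0$ and
\begin{equation}\label{eq:Kn}
K_{n+1}=K_n^b,\qquad\delta_0=K_0^{-1},\qquad\delta_{n+1}=K_n^{-2},
\end{equation}
so that $K_n\ge1/\delta_n$ for all $n$.

\begin{lem}[Convergence]\label{lem:limit}
For all large $n$, let $\mu_n$ be a subsolution of complexity $K_n$ on $[0,T]$ that is $\delta_n$-accurate on $[0,T]$. Assume that $(\mu_n,\mu_{n+1})$ satisfies
Proposition~\ref{prop:step}(ii) with $T'=T$ and $\delta=\delta_n$. Then $(u_n,f_n):=(u_{\mu_n},f_{\mu_n})$ converges in $L^\infty\times L^1$, uniformly in $t$, to a weak solution
of \eqref{eq:VNS} that satisfies (i)--(iii) of Theorem~\ref{thm:A} with $p-1=\gamma=10^{-19}$.
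\end{lem}

\begin{proof}
\proofstep{Step 1: the limit}
Since $\sum\delta_n^{1/3}<\infty$, the sizes are bounded and $(u_n,f_n)$ has a limit $(u,f)$ in the stated sense. By (S5), $f$ is the limit in $L^1_{\rm loc}$,
uniformly in $t$, of Lipschitz functions. Its velocity support is bounded, so $f\in C_tL^1$.

Let $\vartheta=1/(2b^2)$. We have $\delta_n^{1/3}=K_{n-1}^{-2/3}$ and $K_{n+1}^\vartheta=K_{n-1}^{1/2}$. By Lemma~\ref{lem:NS}(b),
$\|u_n\|_{C^{9/10}_{t,x}}\le CK_n$. Interpolation gives, with $\gamma_1=9\vartheta/10$,
\[
\|f_{n+1}(t)-f_n(t)\|_{L^{1+\vartheta}}^{1+\vartheta}\le\delta_n^{1/3}K_{n+1}^\vartheta=K_{n-1}^{-1/6},\qquad
\|u_{n+1}-u_n\|_{C^{\gamma_1}_{t,x}}\le C\delta_n^{(1-\vartheta)/3}K_{n+1}^\vartheta\le CK_{n-1}^{-1/7}.
\]
Hence $u\in C^{\gamma_1}_{t,x}$ and $f\in L^\infty_tL^{1+\vartheta}$. As $p<1+\vartheta$, it follows that $f\in C_tL^p$.

\proofstep{Step 2: the equations}
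For a test function $\phi$, the chain rule along each path gives
\[
\int f_0\,\phi(0)\dd z+\int_0^T\!\!\int\big(\partial_t\phi+\dot X\cdot\nabla_x\phi+\ddot X\cdot\nabla_v\phi\big)(t,X,\dot X)\dd\mu_n\dd t=0 .
\]
By (S4), $\ddot X=u_n(t,X)-\dot X+O(\delta_n)$. For the same reason $\|F_{\mu_n}-\int(v-u_n)f_n\dd v\|_{L^\infty_tL^1}\le C\delta_n$. We can therefore pass to the limit in
both equations. So $(u,f)$ is a weak solution, and \eqref{eq:mild} holds with $F=\int(v-u)f\dd v\in C_tL^1$.

\proofstep{Step 3: Sobolev regularity}
Let $\Delta_j$ be the Littlewood--Paley blocks. Since $u\otimes u\in L^\infty_tC^{\gamma_1}$, we have $\|\Delta_j\Bs(u,u)\|_\infty\le C2^{-j(1+\gamma_1)}$. By \eqref{eq:mild},
then, $\|\Delta_j\St F\|_\infty\le C2^{-j\gamma_1}$. Moreover $\|\Delta_j\St F(t)\|_{L^1}\le C2^{-2j}$, because $F\in L^\infty_tL^1$. Interpolating the last two bounds, we find
$\|\Delta_ju(t)\|_{L^2}\le C2^{-j(1+\gamma_1/2)}$. Since $u\in C_tL^2$ and $\gamma<\gamma_1/2$, this gives $u\in C_tH^{1+\gamma}$.

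\proofstep{Step 4: the balance laws}
Mollify the fluid equation in $x$ and test it with the mollified velocity. All terms converge, because $u$ is continuous, $u\in C_tH^1$ and
$F\in C_tL^1$. Testing also the kinetic equation with $|v|^2/2$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\frac12\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2=\int u\cdot(v-u)f\dd z,\qquad
\frac{\mathrm d}{\mathrm dt}\frac12\int|v|^2f\dd z=\int v\cdot(u-v)f\dd z .
\]
Their sum is \eqref{eq:energy}. The test functions $\phi=1$, $\phi=v_i$ and constant $\psi$ give the conservation of mass and of
$\int u\dd x+\int vf\dd z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\mu_0$ be the image of $f_0\dd z$ under the map that sends $z$ to the solution of $\ddot X=\theta(t,X,\dot X)(\bar u(t,X)-\dot X)$ starting at $z$. Then
$(u_{\mu_0},f_{\mu_0})=(\bar u,\bar f)$. On the compact support of $\bar f$, the function $\theta$ stays away from $0$ and $1$. Hence $\mu_0$ is a subsolution of
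complexity $K_0$ for every large $K_0$.

Proposition~\ref{prop:step} with $T'=0$ gives a subsolution $\mu_1$, whose size is at most a constant $\Lambda_*$ independent of $K_0$. We then apply the
proposition repeatedly with $T'=T$, $\Lambda=\Lambda_*+1$ and the parameters \eqref{eq:Kn}. This is possible for large $K_0$, because then
$\sum_{n\ge1}\delta_n^{1/3}\le1$ and every $\delta_n$ is below the threshold. Lemma~\ref{lem:limit} provides the solution. By Proposition~\ref{prop:step}(i), its
distance from $(\bar u,\bar f)$ is at most $\sum_nK_n^{-1}\le2/K_0$.
\qed

\subsection{Proof of Theorem~\ref{thm:A}}

By the classical local theory, there is $T_0\in(0,1]$ such that \eqref{eq:VNStheta} has a smooth solution $(\bar u^\theta,\bar f^\theta)$ on $[0,T_0]$ for every
constant $\theta\in(0,1]$. Let $T\le T_0$ and $\phi=|v-u_{\rm in}(x)|^2$. Then
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\int\phi\,\bar f^\theta\dd z=\int v\cdot\nabla_x\phi\,f_0\dd z-2\theta\int\phi\,f_0\dd z,\qquad\int\phi\,f_0\dd z>0 .
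\]
So the functions $\bar f^\theta$ are pairwise distinct on $[0,T]$. By Theorem~\ref{thm:B}, the set of distribution functions of solutions satisfying (i)--(iii)
has an infinite closure for the metric $\sup_t\dBL$. It is therefore infinite.

If one of these $f$ is renormalized, it obeys the maximum principle $f(t)\le e^{3t}\|f_0\|_\infty$, since $\D_z(v,u-v)=-3$. By \ref{it:U}, this happens for at
most one solution, which we discard.
\qed

\section{Fluid and kinetic lemmas}\label{sec:lemmas}

\subsection{The fluid equation with a bounded force}

In this subsection $F$ is bounded, $u=\NS[F]$ exists on $[0,T]$, and $\|u\|_\infty\le\Lambda$. The constants $C$ depend only on $T$, $\Lambda$ and $u_{\rm in}$. In
particular they do not depend on $\|F\|_\infty$.

\begin{lem}\label{lem:NS}
Let $F'$ be bounded and $w=\St F'$.
\begin{enumerate}[label=(\alph*)]
\item $\|w\|_\infty\le C\|F'\|_{L^\infty_tL^1}^{3/5}\|F'\|_\infty^{2/5}$.
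\item $\|\nabla u\|_\infty+\|u\|_{C^{9/10}_{t,x}}\le C(1+\|F\|_\infty)$.
\item If $\|w\|_{L^\infty_tL^8}\le1/C$, then $u'=\NS[F+F']$ exists on $[0,T]$, and $\|u'-u-w\|_\infty\le C\|w\|_{L^\infty_tL^8}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The norm of $e^{t\Delta}\QQ:L^{5/3}\to L^\infty$ is at most $Ct^{-9/10}$, which is integrable.

(b) Put $B=1+\|F\|_\infty$. By Schauder estimates, $\|\St F\|_{L^\infty_tC^{19/10}}\le CB$ and $\|\Bs(u,u)\|_{L^\infty_tC^{19/20}}\le C$. Hence $u$ and $u\otimes u$ are bounded by
$CB$ in $L^\infty_tC^{19/20}$, and then $u$ is bounded by $CB$ in $L^\infty_tC^{19/10}$. The equation bounds $\partial_tu$ by $CB$ in $L^\infty_tB^{-1/10}_{\infty,\infty}$.
Interpolation gives the H\"older exponent $\frac{19}{20}$ in time.

(c) The difference $y=u'-u-w$ has to solve $y=-\Bs(u+w+y,w+y)-\Bs(w+y,u)$. The norm of $e^{t\Delta}\QQ\D:L^4\to L^\infty$ is at most $Ct^{-7/8}$. Put
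$e=\|w\|_{L^\infty_tL^8}$. If $e\le1$ and $\|y\|_\infty\le1$, the right-hand side is bounded in $L^\infty$ at time $t$ by
\[
C\int_0^t(t-t')^{-7/8}\big(e+\|y(t')\|_{L^\infty}\big)\dd t',
\]
and differences obey the analogous bound. Choose $L$ large, and then assume $e\exp(LT)\le1$. The right-hand side is then a contraction of the
ball of radius $e$ for the norm $\sup_t\exp(-Lt)\|y(t)\|_{L^\infty}$.
\end{proof}

\begin{lem}[Adding a weakly coupled population]\label{lem:add}
Let $t_0\in[0,T)$ and $\theta\in(0,1]$. Let $g_0\ge0$ be bounded and supported in $\{|v|\le\Lambda\}$, and assume that
$\mathfrak m:=\theta\|g_0\|_{L^1}^{3/5}\|g_0\|_\infty^{2/5}\le1/C$. Then there is a continuous field $u'$, Lipschitz in $x$, such that
\[
u'=\NS\Big[F+\mathbf 1_{\{t\ge t_0\}}\,\theta\int(v-u')g\dd v\Big],\qquad\|u'-u\|_\infty\le C\mathfrak m,
\]
where $g(t)$ is the push-forward of $g_0$, from time $t_0$, by the flow of $\ddot X=\theta(u'(t,X)-\dot X)$. Moreover $g(t)\le e^{3\theta(t-t_0)}\|g_0\|_\infty$, and along
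this flow
\begin{equation}\label{eq:speed}
|\dot X(t)|\le\max\Big\{|\dot X(t_0)|,\ \sup_{t'\le t}\|u'(t')\|_{L^\infty}\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of fields $V$ with $\|V-u\|_\infty\le1$ and $\|\nabla V\|_\infty+\|V\|_{C^{9/10}_{t,x}}\le L$. It is convex and compact for uniform convergence. For
$V\in\mathcal C$, define $g$ and the additional force $F'[V]$ as in the statement, with $V$ in place of $u'$. The flow has Jacobian $e^{-3\theta(t-t_0)}$, and $\dot X(t)$
is a convex combination of $\dot X(t_0)$ and earlier values of $V$. This proves the last two claims. It also shows that
$\|F'[V](t)\|_{L^j}\le C\theta\|g_0\|_{L^j}$ for $j\in\{1,\infty\}$.

By Lemma~\ref{lem:NS}(a),(c), $\Theta V:=\NS[F+F'[V]]$ exists and $\|\Theta V-u\|_\infty\le C\mathfrak m\le1$. By Lemma~\ref{lem:NS}(b), $\Theta$ maps $\mathcal C$ to itself if $L$ is large.
If $V_k\to V$ in $\mathcal C$, the flows converge uniformly, so $F'[V_k]\rightharpoonup^*F'[V]$. Every limit point of $\Theta V_k$ then solves \eqref{eq:mild} with force
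$F+F'[V]$, and equals $\Theta V$. Thus $\Theta$ is continuous, and Schauder's theorem gives a fixed point.
\end{proof}

\subsection{The velocity induced by one path}

Let $\Gamma(t,x)$ and $\Gamma_0(t,x)$ be the kernels of $e^{t\Delta}\QQ$ on $\TT^3$ and on $\RR^3$. Each has the form $H_t\Id+\int_t^\infty\nabla^2H_{t'}\dd t'$, where $H$ is the heat
kernel. This gives the standard bounds
\begin{equation}\label{eq:kernel}
|\nabla^j\Gamma(t,x)|\le C(|x|+\sqrt t)^{-3-j},\qquad|\Gamma(t,x)-\Gamma_0(t,x)|\le C\qquad\big(0<t\le T,\ x\in[-\tfrac12,\tfrac12]^3\big).
\end{equation}
Moreover $\partial_t\Gamma=\Delta\Gamma$, $|\Gamma_0|\le Ct^{-3/2}$ for all $t>0$, and
\[
\int_0^\infty\Gamma_0(t,x)\dd t=G(x):=\frac1{8\pi}\Big(\frac{\Id}{|x|}+\frac{x\otimes x}{|x|^3}\Big).
\]
Fix $\eta\in(0,1)$. We split the velocity induced by a path $X$ into a far field and a near field:
\[
-\int_0^t\Gamma\big(t',x-X(t-t')\big)\ddot X(t-t')\dd t'=\Phi[X](t,x)+\Psi[X](t,x).
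\]
Here $\Phi$ is the contribution of $t'>\eta^2$, and $\Psi$ is that of $t'\le\eta^2$. If $f_\mu$ is bounded, then $\St F_\mu=\int(\Phi+\Psi)\dd\mu$. Put
\[
k(r)=\min\{r^{-1},\eta^2r^{-3}\},\qquad J(X,X')=\sup_{t\le T}k\big(|X(t)-X'(t)|\big).
\]
Note that $\int_{\TT^3}k(|x|)\dd x\le C\eta$ and $k(r/3)\le27k(r)$.

\begin{lem}\label{lem:path}
Consider paths with $|\dot X|,|\ddot X|\le L$. The following hold with constants depending only on $T$ and $L$.
\begin{enumerate}[label=(\alph*)]
\item $|\Phi[X](t,x)|\le C|x-X(t)|^{-1}$ and $|\Psi[X](t,x)|\le Ck(|x-X(t)|)$.
\item $\|\Phi[X]\|_{W^{1,\infty}_{t,x}}\le C\eta^{-5}$ and $\|\Phi[X]-\Phi[X']\|_\infty\le C\eta^{-5}\|X-X'\|_{C^1}$.
\item If $\mu$ is an ensemble of such paths with $\int f_\mu\dd v\le K$, then $\int J(X,X')\dd\mu(X')\le CK\eta$ for every $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $|X(t)-X(t-t')|\le C\sqrt{t'}$, \eqref{eq:kernel} gives
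\begin{equation}\label{eq:moving}
\big|\Gamma\big(t',x-X(t-t')\big)\big|\le C\big(|x-X(t)|+\sqrt{t'}\big)^{-3}.
\end{equation}
It remains to integrate in $t'$.

(b) We have $\Phi[X](t,x)=-\int_0^{(t-\eta^2)_+}\Gamma(t-t',x-X(t'))\ddot X(t')\dd t'$. In this range $\Gamma$, $\nabla\Gamma$ and $\partial_t\Gamma$ are bounded by $C\eta^{-5}$, which gives the
first bound. For the second, replace $X$ by $X'$ inside $\Gamma$. Then integrate by parts in the remaining term, which contains $\ddot X-\ddot X'$.

(c) Let $r\le1$. If $|X(t)-X'(t)|\le r$ for some $t$, then the distance is at most $2r$ at one of $C/r$ fixed times. The set of such $X'$ therefore has
measure at most $CKr^2$. Summing over dyadic $r$, we bound the integral by $CK\sum_rr^2k(r)\le CK\eta$.
\end{proof}

\subsection{Ellipsoidal shells}

For a symmetric positive definite matrix $E$, define
\[
\mathsf G(E)=\frac1{4\pi}\fint_{\Sph}\frac{\Id-n\otimes n}{|En|}\dd n .
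\]
Part (a) of the next lemma is a form of Oberbeck's solution \cite{Obe76}. We include a short proof.

\begin{lem}[Geometric lemma]\label{lem:ellipsoid}
\begin{enumerate}[label=(\alph*)]
\item For every $\omega\in\Sph$, $\ \fint_{\Sph}G(E\omega-E\omega')\dd\omega'=\mathsf G(E)$.
\item There is $c_0\in(0,\frac1{10}]$ with the following property. On a neighborhood of the set of pairs of nonzero vectors $(a,q)$ that form an angle at most
$2\arcsin(3c_0)$, there is a smooth function $\mathsf E(a,q)$ with values in the symmetric matrices, homogeneous of degree $1$ in $a$ and $-1$ in $q$, such that
\[
\mathsf G\big(\mathsf E(a,q)\big)a=q,\qquad\frac1C\frac{|a|}{|q|}\Id\le\mathsf E(a,q)\le C\frac{|a|}{|q|}\Id .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The average of $n\otimes n$ over the great circle orthogonal to $y$ is $\frac12(\Id-y\otimes y/|y|^2)$. Hence
\[
G(y)=\lim_{\epsilon\to0}\frac1{2\pi}\fint_{\Sph}(\Id-n\otimes n)\,\frac{\mathbf 1_{\{|n\cdot y|<\epsilon\}}}{2\epsilon}\dd n ,
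\]
and the expression under the limit is bounded by $C/|y|$. Insert $y=E\omega-E\omega'$ and average in $\omega'$. By Archimedes' theorem, $n\cdot E\omega'$ is uniformly
distributed on $[-|En|,|En|]$. For a.e.\ $n$, the point $n\cdot E\omega$ is interior to this interval. So the average of the last factor tends to $1/(2|En|)$, and
never exceeds this value. The claim follows by dominated convergence.

(b) We have $\mathsf G(\Id)=\Id/(6\pi)$. For symmetric $B$, the fourth moments of the sphere give
\[
D\mathsf G(\Id)B=-\frac1{4\pi}\fint_{\Sph}(\Id-n\otimes n)(n\cdot Bn)\dd n=\frac{B-2(\tr B)\Id}{30\pi}.
\]
This map is invertible on symmetric matrices. So $\mathsf G$ has a smooth local inverse from a neighborhood of $\Id/(6\pi)$ to a neighborhood of $\Id$. Let
$\hat a=a/|a|$, $\hat q=q/|q|$ and $e=\hat q-(\hat q\cdot\hat a)\hat a$. The symmetric matrix $\mathsf N=(\hat q\cdot\hat a)\Id+e\otimes\hat a+\hat a\otimes e$ maps $\hat a$ to $\hat q$, and is close to $\Id$ if
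the angle is small. Since $\mathsf G$ is homogeneous of degree $-1$, we may take
$\mathsf E(a,q)=\frac{|a|}{6\pi|q|}\,\mathsf G^{-1}\big(\frac{\mathsf N}{6\pi}\big)$.
\end{proof}

\subsection{Sampling}

\begin{lem}\label{lem:LLN}
Let $Q$ be a box of dimension at most seven. Let $\mathcal G_1,\dots,\mathcal G_N$ be independent, identically distributed random functions on $Q$ with
$\|\mathcal G_i\|_{W^{1,\infty}}\le L$. Then
\[
\mathbb E\Big\|\frac1N\sum_i\mathcal G_i-\mathbb E\mathcal G_1\Big\|_\infty\le C_QLN^{-1/9}.
\]
\end{lem}

\begin{proof}
Let $\mathcal G$ be the function inside the norm. By independence, $\mathbb E\|\mathcal G\|_{L^2}^2\le CL^2/N$. Conclude by the interpolation inequality
$\|\mathcal G\|_\infty\le C\|\mathcal G\|_{W^{1,\infty}}^{7/9}\|\mathcal G\|_{L^2}^{2/9}$ and Jensen's inequality.
\end{proof}

\section{The clustering step}\label{sec:construction}

In this section and the next, $\mu$ is as in Proposition~\ref{prop:step}, and $(u,f)=(u_\mu,f_\mu)$.

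\paragraph{Constants and parameters.} The constants $C,c$, and those implied by $O(\cdot)$, depend only on $T,T',\Lambda$ and the data. We take $\delta_*$ small, so
that $K$ is large and any such constant is absorbed by a positive power of $K$ or $1/\delta$. The parameters are
\begin{equation}\label{eq:params}
\begin{gathered}
\beta=\delta^{1/2}\ge K^{-1/2},\qquad\delta_+=K^{-2},\qquad\kappa=K^{-100},\qquad\eta=\kappa^{12},\\
\varrho=\eta^6,\qquad\sigma=\varrho^2,\qquad\tau=\sigma^2=K^{-28800},\qquad\ell=\tau^4,\qquad N=\lceil\ell^{-90}\rceil .
\end{gathered}
\end{equation}
Here $\beta$ is the fraction of time spent in a cluster, $\kappa$ is a tolerance, and $\eta$ separates the near and far fields. The paths are shifted randomly
by $\varrho$ and mollified in time at scale $\sigma$. The particles are grouped in $N$ packets of width $\ell$, which collapse onto shells with period $\tau$.

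\subsection{Removing the paths with small slip}

By (S3), $|\ddot X|\le|s_X|\le2\Lambda$. Hence $\|F_\mu\|_\infty\le CK$, and Lemma~\ref{lem:NS}(b) gives
\begin{equation}\label{eq:holder}
\|u\|_{C^{9/10}_{t,x}}+\|s_X\|_{C^{9/10}}\le CK .
\end{equation}
Let $\mu_1$ be the restriction of $\mu$ to the paths with $\min_t|s_X(t)|\ge K^{-50}$. By \eqref{eq:holder}, any other path has $|s_X|\le2K^{-50}$ at one of
$C(K^{51})^{10/9}=CK^{170/3}$ fixed times. At each of these times, the paths with this property have mass at most $CK\cdot K^{-150}$, because $f\le K$. Writing
$|\cdot|$ for the total mass, and using Lemma~\ref{lem:NS}(a), we obtain
\begin{equation}\label{eq:trim}
|\mu-\mu_1|\le K^{-92},\qquad\|\St(F_\mu-F_{\mu_1})\|_\infty\le CK^{-92\cdot3/5}K^{2/5}\le K^{-54}.
\end{equation}
The mass of one packet will be $m=|\mu_1|/N$, which is comparable to $\ell^{90}$.

\subsection{Concentrating the defect in time}

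\paragraph{Mollification.} Fix a path $X$ of $\mu_1$. Extend $s_X$ and $\ddot X$ evenly to negative times. Let $\tilde s$ and $\tilde a$ be their convolutions with a
standard mollifier supported in $(0,\sigma)$. By \eqref{eq:holder},
\begin{equation}\label{eq:stilde}
|\tilde s(t)-s_X(t')|\le\kappa\quad\text{if }|t-t'|\le\sigma,\qquad\tfrac12K^{-50}\le|\tilde s|\le C .
\end{equation}
By convexity, $\tilde a(t)$ lies within distance $\kappa$ of $\Ac_K(\tilde s(t))$. Thus for each $t$ there is $\theta\in[K^{-1},1-K^{-1}]$ with
\begin{equation}\label{eq:atilde}
|\tilde a-\theta\tilde s|\le2c_0\theta(1-\theta)|\tilde s| .
\end{equation}
The defect to be removed is $D=(1-\delta_+)\tilde s-\tilde a$. Since $\delta_+\le c_0(1-\theta)$,
\begin{equation}\label{eq:D}
|D-(1-\theta)\tilde s|\le3c_0(1-\theta)|\tilde s| .
\end{equation}
If $T'>0$, then $\sigma<T'$. As the mollifier only uses the past, (S4) gives
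\begin{equation}\label{eq:Dsmall}
|D|\le4\delta|\tilde s|\qquad\text{on }[0,T'].
\end{equation}

\paragraph{Time windows.} Let $h_\beta$ be smooth and $1$-periodic with mean one, supported in $[-\beta,\beta]+\ZZ$, with $0\le h_\beta\le1/\beta$ and
$|h_\beta^{(j)}|\le C\beta^{-1-j}$ for $j\le2$. Choose cutoffs $\psi_1,\psi_2$ with values in $[0,1]$ and $|\psi_i^{(j)}|\le C\tau^{-j}$ as follows:
\begin{itemize}
\item $\psi_1$ is supported in $[2\tau,T']$ and equals $1$ on $[3\tau,T'-\tau]$, with $\psi_1=0$ if $T'=0$;
\item $\psi_2$ is supported in $[T'+2\tau,\infty)$ and equals $1$ on $[T'+3\tau,\infty)$.
\end{itemize}
For a phase $\alpha\in[0,1]$ put
\[
h(t)=\kappa+(1-\kappa)\big(\psi_1(t)\,h_\beta(t/\tau+\alpha)+\psi_2(t)\big).
\]
The function $h_\beta(\cdot/\tau+\alpha)$ is nonnegative and has integral $\tau$ over every interval of length $\tau$. Hence
\begin{equation}\label{eq:h}
\kappa\le h\le1/\beta,\qquad h\le1\ \text{ on }[T',T],\qquad\Big|\int_0^t(h-1)\dd t'\Big|\le C\tau .
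\end{equation}
We have $h=\kappa$ outside the set $\mathcal I=\{t\in[2\tau,T']:\dist(t/\tau+\alpha,\ZZ)\le\beta\}\cup[T'+2\tau,\infty)$. Let $\chi:\RR\to[0,1]$ vanish on $\mathcal I$, equal $1$ at distance
at least $\beta\tau$ from $\mathcal I$, and satisfy $|\chi^{(j)}|\le C(\beta\tau)^{-j}$ for $j\le2$. If $\alpha$ is uniformly distributed, then
\begin{equation}\label{eq:chi}
\chi=1\ \text{ on }[0,\tau],\qquad\mathbb P\big(\chi(t)\ne1\big)\le4\beta\quad\text{for }t\le T'.
\end{equation}

\paragraph{The new center.} Define
\begin{equation}\label{eq:Aq}
q=\frac{hD}{1-\delta_+},\qquad A=(1-\delta_+)(\tilde s-q)=\tilde a+(1-h)D .
\end{equation}
Let $Y$ solve $\ddot Y=A$ with $(Y,\dot Y)(0)=(X,\dot X)(0)$. A cluster following $Y$ will change the fluid velocity by $-q$. Its slip then becomes $\tilde s-q$, of
which $A$ is the desired multiple.

\begin{lem}\label{lem:center}
\begin{enumerate}[label=(\alph*)]
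\item Both $A$ and $q$ form an angle at most $\arcsin(3c_0)$ with $\tilde s$. Moreover $\frac14K^{-51}\le|A|\le C$ and $K^{-200}\le|q|\le C$.
\item $|q|\le C\beta$ on $[0,T']$, and $|q|\le C\kappa$ where $\chi\ne0$.
\item $\|Y-X\|_{C^1}\le C\sigma$.
\item $\|A\|_{C^1}\le\tau^{-2}$, and $E:=\mathsf E(A,q)$ satisfies $\|E\|_{C^2}\le\tau^{-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
The claims on $q$ in (a) and (b) follow from \eqref{eq:stilde} and \eqref{eq:D}--\eqref{eq:h}. If $T'=0$ we use $h(0)=\kappa$ instead of \eqref{eq:Dsmall}.

Consider $A=(1-h)(1-\delta_+)\tilde s+h\tilde a$. If $h\le1$, put $\theta'=(1-h)(1-\delta_+)+h\theta\ge\theta$. Then $|A-\theta'\tilde s|\le2c_0\theta'|\tilde s|$ by \eqref{eq:atilde}. If $h>1$, then
$t<T'$, and \eqref{eq:Dsmall} gives $|A-\tilde s|\le(\delta_++4\beta)|\tilde s|\le3c_0|\tilde s|$. In both cases (a) follows.

For (c), write $\ddot Y-\ddot X=(\tilde a-\ddot X)+(1-h)D$. The primitive of the first term is $O(\sigma)$, because $\ddot X$ is bounded. The primitive of the second is
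$O(\tau/\sigma)=O(\sigma)$, by integration by parts, \eqref{eq:h} and $|\dot D|\le C/\sigma$.

For (d), we have $\|A\|_{C^j}+\|q\|_{C^j}\le C\beta^{-1}(\beta\tau)^{-j}\le K^2\tau^{-j}$ for $j\le2$. By (a) and homogeneity, the derivatives of $\mathsf E$ of order at most two are
bounded by $CK^{600}$ at $(A,q)$. So $\|E\|_{C^2}\le CK^{604}\tau^{-2}\le\tau^{-3}$.
\end{proof}

\subsection{Packets}

Let $\varphi$ be a smooth probability density supported in the unit ball of $\RR^6$. A \emph{packet} is labeled by $(X,\alpha,\xi)$, with $\xi=(\xi_1,\xi_2)$ in this ball. Its
particles are labeled by $\omega\in\Sph$ and by $\zeta=(\zeta_1,\zeta_2)$ in the same ball. They follow the paths
\begin{equation}\label{eq:packet}
Z(t)=Y(t)+\varrho(\xi_1+t\xi_2)+mE(t)\omega+\lambda(t)(\zeta_1+t\zeta_2),\qquad\lambda=m^2+\ell\chi .
\end{equation}
We give $X$ the law $\mu_1/|\mu_1|$, give $\alpha$ and $\omega$ the uniform laws, and give $\xi$ and $\zeta$ the density $\varphi$. All five variables are independent. Where $\chi=1$,
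the packet is a smooth cloud of width $\ell$. Where $\chi=0$, it is an ellipsoidal shell, thickened by $O(m^2)$.

By Lemma~\ref{lem:center}(d) and \eqref{eq:params}, the last two terms of \eqref{eq:packet} have $C^2$ norm at most $m\tau^{-3}+Cm^2+C\ell(\beta\tau)^{-2}\le\tau$. Therefore
\begin{equation}\label{eq:close}
|\ddot Z-A|\le\tau,\qquad Z=X+\varrho(\xi_1+t\xi_2)+R,\qquad\|R\|_{C^1}\le C\sigma,
\end{equation}
where $R$ does not depend on $\xi$. In particular $|\dot Z|\le\Lambda+1$ and $|\ddot Z|\le C$, so Lemma~\ref{lem:path} applies to all these paths.

Let $\nu$ be the law of $Z$ for a fixed packet. For fixed $\omega$, the map $\zeta\mapsto(Z,\dot Z)(t)$ is affine, with linear part
\[
\begin{pmatrix}\lambda\,\Id&t\lambda\,\Id\\\dot\lambda\,\Id&(\lambda+t\dot\lambda)\Id\end{pmatrix}.
\]
Its determinant is $\lambda^6$, its inverse is $O(\lambda^{-2})$, and the time derivative of the map is bounded. Hence $f_\nu\le C\lambda^{-6}$ and
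$|\nabla_{t,z}f_\nu|\le C\lambda^{-8}$. Since $\lambda\ge m^2$ and $\lambda\ge\ell\chi$,
\begin{equation}\label{eq:Lip}
\|f_\nu\|_{W^{1,\infty}_{t,z}}\le Cm^{-16},\qquad\|\chi^8f_\nu\|_{W^{1,\infty}_{t,z}}\le C\ell^{-8}.
\end{equation}

Let $\bar\mu=|\mu_1|\,\mathbb E\nu$ be the ensemble obtained by averaging over the packet label too. Let $\varphi^t$ be the density of $\varrho(\xi_1+t\xi_2,\xi_2)$. It is supported in a
ball of radius $C\varrho$, and $\|\nabla\varphi^t\|_{L^1}\le C/\varrho$.

\begin{lem}\label{lem:mean}
For all $t$, $\ \int f_{\bar\mu}(t)\dd v\le CK$ and $\|f_{\bar\mu}(t)-f_{\mu_1}(t)*\varphi^t\|_{L^1}\le C\varrho$.
\end{lem}

\begin{proof}
Condition on all variables except $\xi$. By \eqref{eq:close}, the density of $Z(t)$ is then at most $C\varrho^{-3}\mathbf 1_{\{|x-X(t)|\le C\varrho\}}$. Integrating in $X$ and using
$\int f\dd v\le CK$ gives the first bound. The conditional density of $(Z,\dot Z)(t)$ is the translate of $\varphi^t(\cdot-(X,\dot X)(t))$ by $(R,\dot R)(t)$. This translation
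changes it by at most $C\sigma/\varrho=C\varrho$ in $L^1$.
\end{proof}

\subsection{Sampling and pruning}

Draw $N$ independent packet labels. Denote the corresponding objects by $\nu_i,q_i,\chi_i$, and so on. Put
\[
\mu_2=m\sum_{i=1}^N\nu_i,\qquad g_+=f_{\mu_2},\qquad I_i(Z)=m\sum_{j\ne i}\int J(Z,Z')\dd\nu_j(Z').
\]
Then $\mathbb E\mu_2=\bar\mu$. The quantity $I_i(Z)$ controls the near field of all the other packets along $Z$, uniformly in time.

\begin{lem}[A good sample]\label{lem:sample}
The labels can be chosen so that:
\begin{enumerate}[label=(\alph*)]
\item $m\sum_i\int I_i\dd\nu_i\le CK\eta$;
\item $\big\|\int\Phi\dd(\mu_2-\mu_1)\big\|_\infty\le C\eta$ and $\big\|\int|\Phi|^2\dd\mu_2\big\|_\infty\le CK$;
\item $\dBL(g_+(t),f_{\mu_1}(t))\le C\eta$ for $t\le T$;
\item $\|g_+(t)-f(t)\|_{L^1}\le C\beta$ for $t\le T'$, and $\|(g_+(0)-f_0)_+\|_{L^1}\le C\varrho$.
\end{enumerate}
\end{lem}

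\begin{proof}
\proofstep{Choice of the sample}
By independence, Lemma~\ref{lem:mean} and Lemma~\ref{lem:path}(c), the left-hand side of (a) has expectation at most $\iint J\dd\bar\mu\dd\bar\mu\le CK\eta$. Let
$\varphi_\eta=\eta^{-6}\varphi(\cdot/\eta)$, and consider on $[0,T]\times\TT^3\times[-\Lambda-2,\Lambda+2]^3$ the random functions
\[
\mathcal G_i=\Big(\int\Phi\dd\nu_i,\ \int|\Phi|^2\dd\nu_i,\ f_{\nu_i}*\varphi_\eta,\ \chi_i^8f_{\nu_i}\Big).
\]
By Lemma~\ref{lem:path}(b) and \eqref{eq:Lip}, $\|\mathcal G_i\|_{W^{1,\infty}}\le C\ell^{-8}$. Moreover $\ell^{-8}N^{-1/9}\le\ell^2$. By Lemma~\ref{lem:LLN} and Markov's inequality, with positive
probability both (a) and
\begin{equation}\label{eq:LLN}
\Big\|m\sum_i\mathcal G_i-|\mu_1|\,\mathbb E\mathcal G_1\Big\|_\infty\le\ell
\end{equation}
hold. We fix such a sample.

\proofstep{Proof of (b) and (c)}
By \eqref{eq:close} and Lemma~\ref{lem:path}(b), $\|\int\Phi\dd(\bar\mu-\mu_1)\|_\infty\le C\eta^{-5}\varrho=C\eta$. By Lemmas~\ref{lem:path}(a) and~\ref{lem:mean},
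$\int|\Phi|^2\dd\bar\mu\le CK\int_{\TT^3}|x|^{-2}\dd x$. With \eqref{eq:LLN} this gives (b). The third component of \eqref{eq:LLN} gives $\dBL(g_+,f_{\bar\mu})\le C\eta$, and
\eqref{eq:close} gives $\dBL(f_{\bar\mu},f_{\mu_1})\le C\varrho$. This proves (c).

\proofstep{Proof of (d)}
Let $g'=m\sum_i\chi_i^8f_{\nu_i}$, and let $\bar g$ be its expectation. Then $g'\le g_+$ and $\bar g\le f_{\bar\mu}$, and $g_+$ and $f_{\bar\mu}$ have the same mass. So, at each time,
\[
\|g_+-f_{\bar\mu}\|_{L^1}\le2\|f_{\bar\mu}-\bar g\|_{L^1}+2\|g'-\bar g\|_{L^1}\le C\,\mathbb P\big(\chi(t)\ne1\big)+C\ell .
\]
By \eqref{eq:chi} and Lemma~\ref{lem:mean}, $\|g_+(t)-f_{\mu_1}(t)*\varphi^t\|_{L^1}$ is therefore at most $C\beta$ for $t\le T'$, and at most $C\varrho$ for $t=0$.

For $t\le T'$, (S5) and the bounded velocity support of $f$ give $\|f(t)*\varphi^t-f(t)\|_{L^1}\le2\delta+CK\varrho$. With \eqref{eq:trim}, this proves the first bound.
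For the second, use $f_{\mu_1}(0)\le f_0$ and $\|f_0*\varphi^0-f_0\|_{L^1}\le C\varrho$.
\end{proof}

We now delete the particles that have close encounters, and the excess of the initial density over $f_0$. On the $i$-th packet define the weight
\[
\varpi_i(Z)=\mathbf 1_{\{I_i(Z)\le\kappa^6\}}\,\min\Big\{1,\frac{f_0}{g_+(0)}\Big\}\big(Z(0),\dot Z(0)\big),
\]
where the minimum is $1$ if $g_+(0)=0$. Since $\eta=\kappa^{12}$, Lemma~\ref{lem:sample}(a),(d) gives $m\sum_i\int(1-\varpi_i)\dd\nu_i\le CK\kappa^6$. We call the $i$-th packet
\emph{retained} if
\begin{equation}\label{eq:retained}
\int(1-\varpi_i)\dd\nu_i\le\kappa^3 .
\end{equation}
A \emph{retained path} is a path $Z$ of a retained packet $i$ with $\varpi_i(Z)>0$. Set $\mu_3=m\sum_{i\text{ retained}}\varpi_i\nu_i$. By Markov's inequality,
\begin{equation}\label{eq:mu3}
\mu_3\le\mu_2,\qquad|\mu_2-\mu_3|\le CK\kappa^3,\qquad f_{\mu_3}(0)\le f_0 .
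\end{equation}

\section{Estimates and proof of Proposition~\ref{prop:step}}\label{sec:estimates}

\subsection{The near field of one packet}

For a retained packet, let $W_i=m\int\Psi[Z']\,\varpi_i(Z')\dd\nu_i(Z')$.

\begin{lem}[Screening]\label{lem:self}
For all $(t,x)$ and every path $Z$ of the $i$-th packet,
\[
|W_i(t,x)|\le C|q_i(t)|+\kappa,\qquad|W_i(t,Z(t))+q_i(t)|\le C\kappa .
\]
\end{lem}

\begin{proof}
We fix $t$, drop the index $i$, and write $A,q,E$ for the values at time $t$. Put $r=m|A|/|q|$. The eigenvalues of $mE$ are comparable to $r$, and
$mK^{-201}\le r\le mK^{201}$. Integrating first over the sphere, we find
\begin{equation}\label{eq:shell}
\sup_x\int|x-Z'(t)|^{-j}\dd\nu(Z')\le Cr^{-j},\qquad j\in\{1,\tfrac32\}.
\end{equation}

\proofstep{Step 1: the first bound}
By \eqref{eq:kernel}, the times $t'>m$ contribute at most $Cm\int_m^\infty t'^{-3/2}\dd t'\le Cm^{1/2}$. Since $m\le\eta^2$, this gives
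\begin{equation}\label{eq:W}
W(t,x)=-m\int\!\!\int_0^{\min\{t,m\}}\Gamma\big(t',x-Z'(t-t')\big)\ddot Z'(t-t')\dd t'\,\varpi(Z')\dd\nu(Z')+O(m^{1/2}).
\end{equation}
For $t'\le m$, \eqref{eq:close} and Lemma~\ref{lem:center} give $|\ddot Z'(t-t')-A|\le\tau+m\tau^{-2}\le\kappa|A|$. By \eqref{eq:moving}, the time integral of $|\Gamma|$ is at most
$C|x-Z'(t)|^{-1}$. So \eqref{eq:shell} bounds the main term of \eqref{eq:W} by $Cm|A|/r=C|q|$. This proves the first bound. If $\chi(t)\ne0$, then $|q|\le C\kappa$, and the
second bound follows as well.

\proofstep{Step 2: reduction to the stationary kernel}
Let $\chi(t)=0$. Then $t\ge\tau\ge m$ and $\lambda(t)=m^2$. Take $x=Z(t)$ in \eqref{eq:W}, and put
\[
y=Z(t)-Z'(t)=mE(\omega-\omega')+O(m^2).
\]
We make the following replacements, one after the other.
\begin{itemize}
\item Replace $\ddot Z'(t-t')$ by $A$. By Step~1, the error is at most $C\kappa|q|$.
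\item Replace $\varpi$ by $1$. By H\"older's inequality, \eqref{eq:retained} and \eqref{eq:shell}, the error is at most $Cm|A|\,(\kappa^3)^{1/3}r^{-1}=C\kappa|q|$.
\item Replace $Z'(t-t')$ by $Z'(t)$. By \eqref{eq:kernel}, the kernel changes by at most
$Ct'(|y|+\sqrt{t'})^{-4}\le Cm^{1/2}(|y|+\sqrt{t'})^{-3}$. The error is at most $Cm^{1/2}|q|$.
\item Replace $\int_0^m\Gamma(t',y)\dd t'$ by $G(y)$. They differ by at most $Cm+Cm^{-1/2}$, so the error is at most $Cm^{1/2}$.
\item Replace $y$ by $y_0=mE(\omega-\omega')$. We have $|G(y)-G(y_0)|\le C|y-y_0|^{1/2}(|y|^{-3/2}+|y_0|^{-3/2})$. By \eqref{eq:shell} and its analogue for $y_0$, the error is
at most $Cm^2|A|r^{-3/2}=C|q|\,mr^{-1/2}\le K^{101}m^{1/2}$.
\end{itemize}
Each error is $O(\kappa)$. By Lemma~\ref{lem:ellipsoid}, what remains is
\[
-m\fint_{\Sph}G\big(mE(\omega-\omega')\big)A\dd\omega'=-m\,\mathsf G(mE)A=-\mathsf G(E)A=-q .\qedhere
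\]
\end{proof}

\subsection{The new velocity}

\begin{prop}\label{prop:u3}
The field $u_3=\NS[F_{\mu_3}]$ exists on $[0,T]$, and:
\begin{enumerate}[label=(\alph*)]
\item $(u_3-u)(t,Z(t))=-q_i(t)+O(K^{-54})$ for all $t$ and every retained path $Z$ of the $i$-th packet;
\item $\|u_3-u\|_\infty\le C$, and $\|(u_3-u)(t)\|_{L^\infty}\le C\beta$ for $t\le T'$;
\item $\|u_3-u\|_{L^\infty_tL^8}\le CK^{-54}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w=\St(F_{\mu_3}-F_\mu)$. By Lemma~\ref{lem:NS}(c), it suffices to prove (a)--(c) with $w$ in place of $u_3-u$.

\proofstep{Step 1: reduction to the near field}
Let $W=\sum_iW_i$, where the sum runs over the retained packets. Then
\[
w-W=\St(F_{\mu_1}-F_\mu)-\int\Psi\dd\mu_1+\int\Phi\dd(\mu_2-\mu_1)-\int\Phi\dd(\mu_2-\mu_3).
\]
The first term is bounded by \eqref{eq:trim}. The second is at most $CK\int k(|x|)\dd x\le CK\eta$. The third is $O(\eta)$ by Lemma~\ref{lem:sample}(b). By the same
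lemma, the Cauchy--Schwarz inequality and \eqref{eq:mu3}, the last is at most $CK\kappa^{3/2}$. Hence $\|w-W\|_\infty\le2K^{-54}$.

\proofstep{Step 2: along a retained path}
If $Z$ is a retained path of the $i$-th packet, then Lemma~\ref{lem:path}(a) gives $\sum_{j\ne i}|W_j(t,Z(t))|\le CI_i(Z)\le C\kappa^6$. With Lemma~\ref{lem:self}, this
proves (a).

\proofstep{Step 3: at an arbitrary point}
Fix $(t,x)$, and let $d$ be the infimum of $|x-Z(t)|$ over the retained paths. Suppose that $d>0$. Choose a retained path $Z$, of packet $i$ say, with
$|x-Z(t)|\le2d$. Every retained path $Z'$ then satisfies $|Z(t)-Z'(t)|\le3|x-Z'(t)|$, so that $k(|x-Z'(t)|)\le27J(Z,Z')$. Therefore
$\sum_{j\ne i}|W_j(t,x)|\le CI_i(Z)$, and Lemma~\ref{lem:self} gives
\[
|W(t,x)|\le C\max_i|q_i(t)|+C\kappa .
\]
If $d=0$, the same bound follows from Step~2, because $f_{\mu_3}$ is bounded and so $W(t,\cdot)$ is continuous. With Lemma~\ref{lem:center}, this proves (b).

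Finally, $\|W(t)\|_{L^1}\le C\int k(|x|)\dd x\le C\eta$. By interpolation, $\|W(t)\|_{L^8}\le C\eta^{1/8}\le\kappa$, which gives (c).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

\proofstep{Step 1: restoring the deleted mass}
Let $g_0=f_0-f_{\mu_3}(0)$. By \eqref{eq:trim} and \eqref{eq:mu3}, $0\le g_0\le f_0$ and $\|g_0\|_{L^1}\le2K^{-92}$. Since $\|u_3\|_\infty\le C$, we can apply Lemma~\ref{lem:add} to $u_3$ with
$t_0=0$ and $\theta=1-\delta_+$. It gives a field $u_+$ with
\begin{equation}\label{eq:uplus}
\|u_+-u_3\|_\infty\le CK^{-55}.
\end{equation}
Let $\mu_4$ be the ensemble of solutions of $\ddot Z=(1-\delta_+)(u_+(t,Z)-\dot Z)$ with initial distribution $g_0$, and set $\mu_+=\mu_3+\mu_4$. Then $f_{\mu_+}(0)=f_0$ and
$u_{\mu_+}=u_+$. By \eqref{eq:Lip} and \eqref{eq:params},
\begin{equation}\label{eq:fplus}
\|f_{\mu_+}\|_\infty+\|g_+\|_{W^{1,\infty}}\le Cm^{-16}\le\tfrac12K^b,\qquad\|f_{\mu_+}(t)-g_+(t)\|_{L^1}\le3K^{-92}.
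\end{equation}
This gives (S1), (S2) and (S5).

\proofstep{Step 2: the constraint}
For a path $Z$, let $s_+=u_+(t,Z)-\dot Z$. Conditions (S3) and (S4) both follow from
\begin{equation}\label{eq:goal}
|\ddot Z-(1-\delta_+)s_+|\le c_0\delta_+(1-\delta_+)|s_+| .
\end{equation}
For the paths of $\mu_4$, the left-hand side vanishes.

Let $Z$ be a retained path, built from the path $X$ of $\mu_1$. By \eqref{eq:close}, \eqref{eq:holder} and \eqref{eq:stilde}, $u(t,Z)-\dot Z=\tilde s+O(\kappa)$.
Proposition~\ref{prop:u3}(a) and \eqref{eq:uplus} then give $s_+=\tilde s-q+O(K^{-54})$. By \eqref{eq:Aq} and \eqref{eq:close},
\[
(1-\delta_+)s_+=A+O(K^{-54})=\ddot Z+O(K^{-54}).
\]
Since $|A|\ge\frac14K^{-51}$, the right-hand side of \eqref{eq:goal} is at least $cK^{-53}$. Its left-hand side is at most $CK^{-54}$. So \eqref{eq:goal} holds for large $K$.

\proofstep{Step 3: the estimates}
The bounds on $u_+-u$ in (i) and (ii) follow from Proposition~\ref{prop:u3}(b),(c) and \eqref{eq:uplus}, since $C\beta=C\delta^{1/2}\le\frac12\delta^{1/3}$. The bounds on $f_{\mu_+}-f$
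follow from Lemma~\ref{lem:sample}(c),(d), \eqref{eq:trim} and \eqref{eq:fplus}. The speed of a retained path exceeds that of the corresponding path $X$ by at most $C\varrho$,
and the paths of $\mu_4$ satisfy \eqref{eq:speed}. Hence
\[
\Lambda_{\mu_+}(t)\le\Lambda_\mu(t)+\sup_{t'\le t}\|(u_+-u)(t')\|_{L^\infty}+C\varrho ,
\]
which gives both bounds on the size.
\qed

\section{Global solutions without relaxation}\label{sec:global}

To prove Theorem~\ref{thm:C} we let the time interval grow slowly during the iteration. On each new unit interval the particles start with an extremely small
friction coefficient. The fluid then follows the unforced equations closely, and we need the stability of $U$.

A global smooth solution of the unforced equations on $\TT^3$ has arbitrarily small $\|\nabla U\|_{L^2}$ at some time, by the energy identity. From then on it
converges exponentially to its mean in every $C^j$. In particular $U$ is bounded, and $L_U:=\int_0^\infty\|\nabla U\|_{L^\infty}\dd t<\infty$.

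\begin{lem}\label{lem:U}
There are $\varepsilon_U,C_U>0$, depending only on $U$, with the following property. Let $j\ge0$, and let $y_0$ be continuous and divergence-free with
$\|y_0\|_{L^8}\le\varepsilon_U$. Then the unforced Navier--Stokes equations have a continuous solution $U+y$ on $[j,j+1]$ with $y(j)=y_0$, and
\[
\|y\|_\infty\le C_U\|y_0\|_\infty,\qquad\|y(j+1)\|_{L^8}\le C_U\|y_0\|_{L^2},\qquad\|y(t)\|_{L^2}\le\|y_0\|_{L^2}\exp\int_j^t\|\nabla U\|_{L^\infty}\dd t' .
\]
\end{lem}

\begin{proof}
After a translation in time, $y$ has to solve $y=e^{t\Delta}y_0-\Bs(U+y,y)-\Bs(y,U)$. The operator $e^{t\Delta}\QQ\D$ has norm at most $Ct^{-11/16}$ from $L^4$ to $L^8$, and
from $L^8$ to $L^\infty$. The contraction argument of Lemma~\ref{lem:NS}(c) gives a solution with $\|y\|_{L^\infty_tL^8}\le1$. Now regard the equation as linear in $y$, with
coefficients bounded in $L^\infty_tL^8$. The first two bounds follow from the singular Gronwall lemma and $\|e^{t\Delta}y_0\|_{L^8}\le Ct^{-9/16}\|y_0\|_{L^2}$. The third is the
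energy estimate for $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\varepsilon$ be small and $\varepsilon_j=2^{-j}\varepsilon$. We use the parameters \eqref{eq:Kn}. We construct indices $0=n_0<n_1<\cdots$ and subsolutions $\mu_n$. For
$n_j<n\le n_{j+1}$, the subsolution $\mu_n$ is defined on $[0,j+1]$, has complexity $\frac12K_n$, and is $\delta_n$-accurate on the whole interval. We call these indices
\emph{round $j$}. The starting point $\mu_0$ consists of the data alone, on the interval $[0,0]$.

\proofstep{Step 1: extension}
Let $n=n_j$ and $\mu=\mu_n$. Assume that
\begin{equation}\label{eq:round}
\Lambda_\mu(j)\le\Lambda_j,\qquad\|u_\mu(j)-U(j)\|_{L^8}\le\varepsilon_U .
\end{equation}
Let $u^j$ equal $u_\mu$ on $[0,j]$, and continue it to $[j,j+1]$ by Lemma~\ref{lem:U}. It is bounded in terms of $\Lambda_j$ and $U$. Apply Lemma~\ref{lem:add} to $u^j$ with
$t_0=j$, $g_0=f_\mu(j)$ and $\theta=K_n^{-1}$. Here $\mathfrak m\le CK_n^{-3/5}$, which is small if $K_n$ is large.

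Prolong each path of $\mu$ by the resulting flow. We obtain a subsolution $\mu'$ on $[0,j+1]$ which is $\delta_n$-accurate on $[0,j]$. It has complexity $K_n$, since
the density grows by a factor at most $e^{3/K_n}\le2$. Its size is bounded in terms of $\Lambda_j$ and $U$. Moreover $\|u_{\mu'}-u^j\|_\infty\le CK_n^{-3/5}$, and the velocity of
each path changes by at most $C/K_n$ on $[j,j+1]$.

\proofstep{Step 2: one round}
Apply Proposition~\ref{prop:step} to $\mu'$ with $(T',T)=(j,j+1)$, and then repeatedly with $T'=T=j+1$. As in the proof of Theorem~\ref{thm:B}, this can be
continued indefinitely, provided that $K_n$ exceeds a threshold depending only on $j,\Lambda_j,\varepsilon$ and the data. All the resulting subsolutions $\tilde\mu$ have size
at most a number $\Lambda_{j+1}$ that depends only on $j,\Lambda_j$ and the data. After increasing the threshold, they satisfy, for $t\le j+1$,
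\begin{equation}\label{eq:rounderr}
\|u_{\tilde\mu}(t)-u^j(t)\|_{L^8}+\dBL\Big(\int f_{\tilde\mu}(t)\dd x,\int f_\mu(\min\{t,j\})\dd x\Big)\le\varepsilon_j .
\end{equation}
The number $\Lambda_{j+1}$ does not depend on the length of the round. We may therefore end the round at an index $n_{j+1}$ for which $K_{n_{j+1}}$ exceeds the
threshold of round $j+1$. The threshold of round $0$ is met by the choice of $K_0$.

\proofstep{Step 3: closing the induction}
Let $e_j=\sup_{t\le j}\|u_{\mu_{n_j}}(t)-U(t)\|_{L^2}$, so that $e_0=0$. By Lemma~\ref{lem:U} and \eqref{eq:rounderr},
\[
e_{j+1}\le e_j\exp\Big(\int_j^{j+1}\|\nabla U\|_{L^\infty}\dd t\Big)+\varepsilon_j,\qquad\|u_{\mu_{n_{j+1}}}(j+1)-U(j+1)\|_{L^8}\le C_Ue_j+\varepsilon_j .
\]
The first inequality gives $e_j\le2\varepsilon\exp(L_U)$. For small $\varepsilon$, the second then gives \eqref{eq:round} for the next round.

\proofstep{Step 4: the limit}
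Fix $j\ge1$. Every step after $n_j$ has $T'\ge j$, and the extensions change nothing on $[0,j]$. So Lemma~\ref{lem:limit} applies to the restrictions to $[0,j]$.
The limits define a global weak solution satisfying (i)--(iii). By Step~3, $\|u(t)-U(t)\|_{L^2}\le2\varepsilon\exp(L_U)$ for all $t$. By \eqref{eq:rounderr}, the distance
between $\int f(t)\dd x$ and $\int f_0\dd x$ is at most $\sum_j\varepsilon_j=2\varepsilon$. Since $\varepsilon$ is arbitrarily small, the theorem follows.
\end{proof}

\end{document}
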